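# Pseudoclassical Model of a Spin-One Particle with Anomalous Magnetic Moment in an Arbitrary Electromagnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pseudoclassical action is constructed for a massive charged particle of spin one with an arbitrary anomalous magnetic moment. It has two local supersymmetries in any external electromagnetic field, with or without sources. The constraints form the same Lie superalgebra as in the free theory, both classically and as operators. For a particular operator ordering, which exists below an explicit critical magnetic field, the Dirac quantization gives exactly the Corben–Schwinger equation, and the mass-shell operator is normally hyperbolic. The construction also yields causal wave equations with an arbitrary electric quadrupole moment, and for massive antisymmetric tensors of any rank in any dimension.

---

Pseudoclassical models describe the spin of a relativistic particle by Grassmann variables, and obtain its wave equation from the constraints of a local world-line supersymmetry. For spin 1/2 such a model can be placed in any electromagnetic field [1,2], and an anomalous magnetic moment can be included [3,4]. In the formulation of Gitman and Saa [4], the mass in the odd constraint is replaced by a function of the spin and the field. With a suitable ordering, the even constraint is the square of the odd one, and the Dirac–Pauli equation follows.

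Spin one requires two supersymmetries [5–8]. The free action can be written as

$$
S_0=\int_0^1\Big[-\frac{(\dot x^\alpha+\bar\chi\psi^\alpha+\bar\psi^\alpha\chi)^2}{2e}-\frac{e}{2}m^2-m(\bar\chi\theta+\bar\theta\chi)-i\bar\psi_n\dot\psi^n+a\,\psi_n\bar\psi^n\Big]d\tau . \tag{1}
$$

Here $x^\alpha,e,a$ are real and even, while $\psi^n,\chi$ are complex and odd. Complex conjugation reverses the order of factors. Greek indices run over $0,\dots,d-1$, Latin indices take the additional value 5, and $\theta\equiv\psi^5$. The metric is $\eta_{ln}={\rm diag}(1,-1,\dots,-1)$, and $m>0$.

The electromagnetic coupling of this model is an old difficulty [6]. Gitman, Gonçalves and Tyutin [7] observed that the interaction used for spin 1/2 makes its equations of motion inconsistent in a general field, and destroys the supersymmetry even in a constant one. Later work therefore gave up the closure of the constraints and required only the nilpotency of a BRST charge on a subspace of states [9–11]. The closest result is that of Bastianelli, Fecit and Miccichè [11]. Their charge for the massive charged vector particle is nilpotent on the spin-one sector, provided that the magnetic moment is that of the $W$ boson and the background obeys the source-free Maxwell equations.

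In this letter we give a model that needs none of these three conditions. The wave equation to be reproduced is that of Corben and Schwinger [12],

$$
\hat{\mathcal P}^\alpha B_{\alpha\beta}-m^2B_\beta-2im\mu F_\beta{}^\alpha B_\alpha=0,\qquad
B_{\alpha\beta}=\hat{\mathcal P}_\alpha B_\beta-\hat{\mathcal P}_\beta B_\alpha , \tag{2}
$$

where $\hat{\mathcal P}_\alpha=i\partial_\alpha-gA_\alpha$, $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$, and $A_\alpha$ is any smooth real potential. The charge is $g$ and the magnetic moment is $g/2m+\mu$, so the $W$ boson has $\mu=g/2m$. Velo and Zwanziger [13] found that the dipole coupling in (2) is causal, whereas their electric quadrupole coupling is not. Fewster and Klein [14] have proved that (2) has retarded and advanced Green operators for all $\mu$ and $F$. We shall obtain such operators for a wider family of equations directly from the constraint algebra.

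Two ingredients are taken from other contexts. The first is that a connection with curvature defines a nilpotent operator on two copies of a vector bundle (the "double" in Example 3.8 of [15]). The second is the deformation of a nilpotent supercharge by a non-unitary similarity transformation [16], in particular one associated with a hermitian non-symmetric metric [17].

Put $\lambda=\mu/m$, $f^\alpha=F^{\alpha\beta}\psi_\beta$, and

$$
\Sigma=iF_{\alpha\beta}\psi^\alpha\bar\psi^\beta,\qquad
R=-\frac{ig}{2}F_{\alpha\beta}\psi^\alpha\psi^\beta,\qquad
\bar R=-\frac{ig}{2}F_{\alpha\beta}\bar\psi^\alpha\bar\psi^\beta,\qquad
M=m\,e^{-\lambda\Sigma}. \tag{3}
$$

Since $\Sigma^{d+1}=0$, both $M$ and $M^{-1}$ are polynomials. The action we propose is

$$
S=\int_0^1\Big[-\frac{z^2}{2e}-\frac e2\,U-g\dot x^\alpha A_\alpha-\bar\chi W-\bar W\chi-i\bar\psi_n\dot\psi^n+a\,\psi_n\bar\psi^n\Big]d\tau , \tag{4}
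$$

where $z^\alpha=\dot x^\alpha+eV^\alpha+\bar\chi E^\alpha+\bar E^\alpha\chi$, and

$$
\begin{aligned}
E^\alpha={}&\psi^\alpha-i\lambda\,\theta\bar\theta f^\alpha,\\
W={}&M\theta-\frac RM\,\bar\theta+i\lambda\,\theta\bar\theta\,\psi\!\cdot\!\partial\Sigma,\\
V^\alpha={}&\Big(\frac iM\Big[\big(\lambda M^2-\tfrac g2\big)\bar f^\alpha+\lambda\bar Rf^\alpha\Big]\theta+{\rm c.c.}\Big)
-\lambda\,\theta\bar\theta\,(\partial_\beta F^\alpha{}_\gamma+\partial_\gamma F^\alpha{}_\beta)\psi^\beta\bar\psi^\gamma,\\
U={}&M^2-g\Sigma+\frac{R\bar R}{M^2}
+\theta\bar\theta\Big[\Big(\frac{g^2}{M^2}-2\lambda g\Big)f\!\cdot\!\bar f+2\lambda\,\psi^\alpha\bar\psi^\beta\partial_\alpha\partial_\beta\Sigma\Big]\\
&-\Big(\frac iM\Big[2\lambda M^2\,\bar\psi\!\cdot\!\partial\Sigma+\psi\!\cdot\!\partial\bar R+2\lambda\bar R\,\psi\!\cdot\!\partial\Sigma\Big]\theta+{\rm c.c.}\Big).
\end{aligned} \tag{5}
$$

The derivatives act on $F$. The action is real up to a boundary term, polynomial in $F$ and its first two derivatives, and reduces to (1) at $A=0$. The term $M\theta$ is the counterpart of the modified mass of [4]. The term $R\bar\theta/M$ is what allows the particle to carry a charge.

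The action (4) has three kinds of gauge symmetry. Under reparametrizations, $x$ and $\psi^n$ are scalars and $e,\chi,a$ are densities. Under phase rotations, $\psi^n$ and $\chi$ are multiplied by $e^{i\beta(\tau)}$ and $a\to a+\dot\beta$. Both invariances are manifest. The supertransformations, with a complex odd parameter $\epsilon(\tau)$, are

$$
\begin{gathered}
\delta x^\alpha=-\bar\epsilon E^\alpha-\bar E^\alpha\epsilon,\qquad
\delta\psi^n=-i\,\frac{\partial_r\mathcal G}{\partial\bar\psi_n}\Big|_{\mathcal P=z/e},\\
\delta e=2i(\bar\chi\epsilon-\bar\epsilon\chi),\qquad
\delta\chi=\dot\epsilon-ia\epsilon,\qquad \delta a=0,
\end{gathered} \tag{6}
$$

where $\mathcal G=\bar\epsilon\,(E\cdot\mathcal P+W)+(\bar E\cdot\mathcal P+\bar W)\,\epsilon$. We prove the invariance under (6) together with the constraint algebra.

In the Hamiltonian formulation, the momentum of $x^\alpha$ is $p_\alpha=-z_\alpha/e-gA_\alpha$. Thus $\mathcal P_\alpha\equiv-p_\alpha-gA_\alpha=z_\alpha/e$. The momenta of $e,\chi,\bar\chi,a$ vanish, and those of $\psi^n,\bar\psi^n$ obey the usual second-class constraints. It is convenient to write $[\![X,Y]\!]=i\{X,Y\}_D$ for the Dirac bracket with respect to the latter. This bracket obeys the same sign rules as a graded commutator, and

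$$
[\![\bar\psi^l,\psi^n]\!]=-\eta^{ln},\qquad
[\![\mathcal P_\alpha,u(x)]\!]=i\partial_\alpha u,\qquad
[\![\mathcal P_\alpha,\mathcal P_\beta]\!]=-igF_{\alpha\beta}. \tag{7}
$$

The Hamiltonian is $H_T=\frac e2H+\bar\chi Q+\bar Q\chi+aJ$, with

$$
Q=E\cdot\mathcal P+W,\qquad H=-\mathcal P^2+2V\cdot\mathcal P+U,\qquad J=-\psi_n\bar\psi^n . \tag{8}
$$

The secondary constraints are therefore $Q=\bar Q=H=J=0$. We claim that, for every $A$ and $\mu$,

$$
\begin{gathered}
[\![Q,Q]\!]=[\![\bar Q,\bar Q]\!]=0,\qquad [\![Q,\bar Q]\!]=H,\qquad [\![H,Q]\!]=[\![H,\bar Q]\!]=0,\\
[\![J,Q]\!]=Q,\qquad [\![J,\bar Q]\!]=-\bar Q,\qquad [\![J,H]\!]=0 .
\end{gathered} \tag{9}
$$

The last line just counts the phase charge. To prove the rest, let $q=\psi^\alpha\mathcal P_\alpha$. Then $[\![q,q]\!]=2R$, which is the obstruction to minimal coupling. The Jacobi identity gives $[\![q,R]\!]=0$, and clearly $[\![R,R]\!]=0$. Hence

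$$
Q_0=q+m\theta-\frac Rm\,\bar\theta \tag{10}
$$

satisfies $[\![Q_0,Q_0]\!]=2R-2R=0$.

Next put $w=-\lambda\Sigma$ and consider the derivation $\mathcal D=[\![\theta\bar\theta w,\ \cdot\ ]\!]$. For any $u$ independent of $\theta$ and $\bar\theta$,

$$
\mathcal Du=\theta\bar\theta\,[\![w,u]\!],\qquad \mathcal D(u\theta)=wu\theta,\qquad \mathcal D(u\bar\theta)=-wu\bar\theta,\qquad \mathcal D(\theta\bar\theta u)=0 .
$$

So $e^{\mathcal D}$ is a finite sum and preserves the bracket. From $[\![\Sigma,\psi^\alpha]\!]=if^\alpha$ we obtain

$$
e^{\mathcal D}Q_0=q+\theta\bar\theta\,r+M\theta-\frac RM\,\bar\theta,\qquad
r=[\![w,q]\!]=-i\lambda\,(\mathcal P\cdot f-\psi\cdot\partial\Sigma). \tag{11}
$$

This is exactly $Q$. Therefore $[\![Q,Q]\!]=0$, and by conjugation $[\![\bar Q,\bar Q]\!]=0$.

The mixed bracket is computed from (11). We have $[\![\Sigma,R]\!]=[\![\Sigma,\bar R]\!]=0$, because $F_{\alpha\beta}F^\alpha{}_\gamma$ is symmetric. Collecting the terms by their dependence on $\theta,\bar\theta$ gives

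$$
\begin{aligned}
[\![Q,\bar Q]\!]={}&[\![q,\bar q]\!]+M^2+\frac{R\bar R}{M^2}
+\theta\bar\theta\Big([\![r,\bar q]\!]+[\![q,\bar r]\!]-\frac{[\![R,\bar R]\!]}{M^2}\Big)\\
&+\Big[\Big(2M\bar r-\frac{[\![q,\bar R]\!]+2\bar Rr}{M}\Big)\theta+{\rm c.c.}\Big].
\end{aligned} \tag{12}
$$

By (7), the brackets entering here are

$$
\begin{gathered}
[\![q,\bar q]\!]=-\mathcal P^2-g\Sigma,\qquad
[\![R,\bar R]\!]=-g^2f\cdot\bar f,\qquad
[\![q,\bar R]\!]=ig\,\mathcal P\cdot\bar f+i\psi\cdot\partial\bar R,\\
[\![r,\bar q]\!]=\lambda\big(-2\mathcal P^\alpha\partial_\gamma F_{\alpha\beta}\,\psi^\beta\bar\psi^\gamma-g\,f\cdot\bar f+\psi^\alpha\bar\psi^\beta\partial_\alpha\partial_\beta\Sigma\big),
\end{gathered} \tag{13}
$$

and $[\![q,\bar r]\!]$ is the conjugate of the last one. In that formula we used the Bianchi identity, and the term $\mathcal P_\alpha F^{\alpha\beta}\mathcal P_\beta$ dropped out. Substituting (13) into (12) gives $H$, with the $V$ and $U$ of (5). Finally, $[\![Q,H]\!]=\frac12[\![[\![Q,Q]\!],\bar Q]\!]=0$ by the Jacobi identity. This proves (9). In particular the constraints (8) are of first class, and no further ones appear.

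Now vary the phase-space action $\int(p\dot x-i\bar\psi_n\dot\psi^n-H_T)\,d\tau$ by the canonical transformation generated by $\mathcal G=\bar\epsilon Q+\bar Q\epsilon$. Up to a total derivative, its integrand changes by

$$
\partial_\tau\mathcal G+i[\![H_T,\mathcal G]\!]=(\dot{\bar\epsilon}+ia\bar\epsilon)Q+\bar Q(\dot\epsilon-ia\epsilon)+i(\bar\chi\epsilon-\bar\epsilon\chi)H .
$$

The variations of $e,\chi,\bar\chi$ in (6) cancel this expression. Eliminating $p$ by its own equation of motion returns (4), which is thus invariant under (6). Since (9) has constant structure coefficients, the phase-space gauge transformations close off shell.

We quantize by the Dirac method. A state is a function $\Psi=\Phi+\theta\Lambda$, where $\Phi$ and $\Lambda$ are polynomials in $\psi^\alpha$ with smooth $x$-dependent coefficients, that is, sums of differential forms. The operators $\hat\psi^n$ act by multiplication, and $\hat{\bar\psi}_n=-\partial/\partial\psi^n$. Let $\langle\,,\rangle$ be the pointwise hermitian form for which $\langle1,1\rangle=1$ and $\hat{\bar\psi}{}^n$ is adjoint to $\hat\psi^n$. On one-forms, $\langle B,B'\rangle=-B^{*\alpha}B'_\alpha$. A dagger denotes the formal adjoint with respect to the space-time integral of this form.

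The operators $\hat q=\hat\psi^\alpha\hat{\mathcal P}_\alpha$, $\hat R=\hat q^2$ and $\hat Q_0=\hat q+m\hat\theta-\hat R\hat{\bar\theta}/m$ have no ordering ambiguity. Since $\hat R$ commutes with $\hat q$, we have $\hat Q_0^2=0$. Choose two smooth invertible hermitian matrices $\hat G_0^{1/2}(x)$ and $\hat G_1^{1/2}(x)$ that act on forms and preserve their degree. Define

$$
\hat G^{1/2}(\Phi+\theta\Lambda)=\hat G_0^{1/2}\Phi+\theta\,\hat G_1^{1/2}\Lambda,\qquad
\hat Q=\hat G^{1/2}\hat Q_0\hat G^{-1/2},\qquad
\hat H=[\hat Q,\hat Q^\dagger]_+ . \tag{14}
$$

For $\hat G_0^{1/2}=1$ and $\hat G_1^{1/2}=\hat M/m$ this reads

$$
\hat Q=\hat q+\hat\theta\hat{\bar\theta}\,[\hat M,\hat q]_-\hat M^{-1}+\hat M\hat\theta-\hat R\hat M^{-1}\hat{\bar\theta}. \tag{15}
$$

This is an ordering of the classical function (11) whenever $\hat M$ is an ordering of $M$. One choice, available in every field, is $\hat M=m\exp(-\lambda\hat\Sigma)$.

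Let $\hat N$ count the total degree in $\psi^\alpha$ and $\theta$, and put $\hat J=\hat N-k-1$ with $0\le k\le d-1$. The integer $k$ may be regarded as an ordering constant, or as coming from a Chern–Simons term $\int a\,d\tau$ [6,7]. By construction $\hat Q^2=0$, and $\hat Q$ raises $\hat N$ by one. Hence *the whole algebra (9) holds as an operator identity on all states*. In particular, the BRST operator of the supersymmetry algebra,

$$
\hat\Omega=\mathcal C\hat H+\bar\gamma\hat Q+\gamma\hat Q^\dagger-\gamma\bar\gamma\,\partial/\partial\mathcal C ,
$$

with an odd ghost $\mathcal C$ and even ghosts $\gamma,\bar\gamma$, is nilpotent. No projection on a subspace and no equation for the background are required.

The physical states obey

$$
\hat Q\Psi=\hat Q^\dagger\Psi=\hat J\Psi=0, \tag{16}
$$

and $\hat H\Psi=0$ follows. To solve these conditions, introduce a map $I$ from forms to states and a map $T$ in the opposite direction:

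$$
IB=\hat G_0^{1/2}B,\qquad T\,\hat G^{1/2}(\Phi+\theta\Lambda)=\Phi-\frac1m\,\hat q\Lambda .
$$

The second is the familiar Stueckelberg combination. Directly from the definition of $\hat Q_0$,

$$
TI=1,\qquad \hat Q=\hat QIT,\qquad \hat QIB=\hat G^{1/2}(\hat qB+m\theta B). \tag{17}
$$

The map $\hat QI$ is injective, so $\hat Q^2=0$ gives the first of the relations

$$
T\hat Q=0,\qquad \hat Q^\dagger\hat Q=T^\dagger\hat KT,\qquad
\hat K\equiv(\hat QI)^\dagger\hat QI=\hat q^\dagger\hat G_0\,\hat q+m^2\hat G_1 . \tag{18}
$$

The second follows from $\hat Q=\hat QIT$.

By (17), $\hat Q\Psi=0$ is equivalent to $T\Psi=0$. By the definition of $T$, this means that $\Psi=\hat QIB$ for a unique $B$. The condition $\hat J\Psi=0$ says that $B$ is a $k$-form. Then $\hat Q^\dagger\Psi=T^\dagger\hat KB$, and $T^\dagger$ is injective because $I^\dagger T^\dagger=1$. Thus *the physical states are in one-to-one correspondence with the $k$-forms satisfying*

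$$
\big(\hat q^\dagger\hat G_0\,\hat q+m^2\hat G_1\big)B=0 . \tag{19}
$$

It remains to choose the ordering. For spin 1/2 the ordering was selected in [4] by the compatibility of the constraints. Here they are compatible for every $\hat G$, and we select it by causality.

For a matrix $h_\alpha{}^\beta$, let $\Gamma(h)$ be the operator that applies $h$ to each index of a form. Then $\Gamma(hh')=\Gamma(h)\Gamma(h')$ and $\Gamma(h)^\dagger=\Gamma(h^\dagger)$. Taylor's formula in the variables $\psi^\alpha$ gives

$$
\Gamma(1+Y)=\ :\!\exp\big(-\hat\psi^\alpha Y_\alpha{}^\beta\hat{\bar\psi}_\beta\big)\!:\ , \tag{20}
$$

where the colons place all $\hat{\bar\psi}$ on the right. Take two real two-forms $X_0,X_1$ and set

$$
\hat G_s=\Gamma(h_s),\qquad (h_s)_{\alpha\beta}=\eta_{\alpha\beta}+i(X_s)_{\alpha\beta},\qquad s=0,1 . \tag{21}
$$

In Lorentzian signature, each eigenvalue of $(X_s)_\alpha{}^\beta$ is real or purely imaginary. We assume that the imaginary ones have modulus less than one at every point. Then $h_s$ has no eigenvalue on $(-\infty,0]$. Its principal square root is smooth and hermitian, and we take $\hat G_s^{1/2}=\Gamma(h_s^{1/2})$.

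The basic choice is $X_0=0$, $X_1=2\lambda F$. By (20), it is simply the normal ordering

$$
\hat M^2=\ :\!M^2\!: . \tag{22}
$$

For $B=B_\alpha\psi^\alpha$ we have $\hat q^\dagger\hat qB=-\psi^\beta\hat{\mathcal P}^\alpha B_{\alpha\beta}$ and $\hat M^2B=\psi^\beta(m^2B_\beta+2im\mu F_\beta{}^\alpha B_\alpha)$. So *for $k=1$ equation (19) is exactly the Corben–Schwinger equation (2)*.

The assumption on the eigenvalues now reads

$$
2|\mu|\,\mathfrak b<m , \tag{23}
$$

where $\mathfrak b$ is the largest modulus of an imaginary eigenvalue of $F$. For $d=4$ it is the magnetic field in a frame where the electric and magnetic fields are parallel. The condition is empty for $\mu=0$, and for purely electric or null fields.

More generally, every choice with $X_1-X_0=2\lambda F$ is an ordering of the same action (4). To see this, restore $\hbar$ and write $h_s=1+i\hbar X_s$. By (20), the normal symbol of $\hat G_s^{1/2}$ tends to $\exp(-\frac i2X_{s\,\alpha\beta}\psi^\alpha\bar\psi^\beta)$. The operator $\hat Q$ is the conjugate by $\hat G_0^{1/2}$ of (15), taken with $\hat M=m\hat G_0^{-1/2}\hat G_1^{1/2}$. The symbol of this $\hat M$ tends to $M$, and the outer conjugation changes symbols only at order $\hbar$. Other differences $X_1-X_0$ correspond to $w=-\frac i2(X_1-X_0)_{\alpha\beta}\psi^\alpha\bar\psi^\beta$ in the construction (11).

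For $k=1$, equation (19) with (21) follows from the Lagrangian

$$
\mathcal L=-\tfrac12\,h_0^{\alpha\gamma}h_0^{\beta\delta}B^*_{\alpha\beta}B_{\gamma\delta}+m^2h_1^{\alpha\beta}B^*_\alpha B_\beta . \tag{24}
$$

In four dimensions, let $X_0$ and $X_1$ be arbitrary linear combinations of $F$ and its dual. The terms of (24) linear in $X_s$ are then the four standard non-minimal couplings of a vector boson [18]. They give independent values to the magnetic dipole, electric quadrupole, electric dipole and magnetic quadrupole moments. The Lagrangian also contains a definite term quadratic in $X_0$.

We now show that, for all $k$ and $d$, the choice (21) gives causal propagation. Consider

$$
\hat G^{-1/2}\hat H\hat G^{1/2}=[\hat Q_0,\hat G^{-1}\hat Q_0^\dagger\hat G]_+ . \tag{25}
$$

The parts of $\hat Q_0$ that mix $\Phi$ with $\Lambda$ contain no derivatives. The second-order part of (25) is therefore block diagonal. For a real covector $\zeta$ put $\hat\zeta=\zeta_\alpha\hat\psi^\alpha$. The symbols of the two blocks are $[\hat\zeta,\hat G_s^{-1}\hat\zeta^\dagger\hat G_s]_+$. Since $\Gamma(h)\hat\zeta\,\Gamma(h)^{-1}=(h\zeta)_\alpha\hat\psi^\alpha$, we get

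$$
[\hat\zeta,\hat G_s^{-1}\hat\zeta^\dagger\hat G_s]_+=\langle h_s\zeta,\zeta\rangle=-\zeta^2 , \tag{26}
$$

because $X_s$ is antisymmetric. Thus $\hat H=\Box+(\text{terms of order at most one})$ on every sector. In other words, $\hat H$ is normally hyperbolic.

We use two standard facts about such operators [19]. They have unique retarded and advanced Green operators $\hat H_\pm^{-1}$, which invert them from both sides on smooth compactly supported functions and propagate supports into the causal future or past. Also, a homogeneous solution supported in the causal future or past of a compact set vanishes. Applying the second fact to $\hat Q\hat H_\pm^{-1}\varphi-\hat H_\pm^{-1}\hat Q\varphi$ shows that $\hat H_\pm^{-1}$ commute with $\hat Q$. The same holds for $\hat Q^\dagger$. Define, on $k$-forms,

$$
\hat K_\pm^{-1}=T\,\hat H_\pm^{-1}\,T^\dagger . \tag{27}
$$

By (18), $T^\dagger\hat KT=\hat H-\hat Q\hat Q^\dagger$, and $T\hat Q=0$, $\hat Q^\dagger T^\dagger=0$. For compactly supported $\varphi$ we therefore have

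$$
\begin{aligned}
T^\dagger\hat K\hat K_\pm^{-1}\varphi&=T^\dagger\varphi-\hat Q\hat H_\pm^{-1}\hat Q^\dagger T^\dagger\varphi=T^\dagger\varphi,\\
\hat K_\pm^{-1}\hat K\varphi&=T\hat H_\pm^{-1}(\hat H-\hat Q\hat Q^\dagger)I\varphi=\varphi-T\hat Q\hat H_\pm^{-1}\hat Q^\dagger I\varphi=\varphi .
\end{aligned}
$$

The map $T^\dagger$ is injective, and the differential operators $T,T^\dagger$ do not enlarge supports. Hence *(27) are retarded and advanced Green operators of equation (19), and they propagate within the light cone*.

For equation (2) this gives a world-line proof of the theorem of [14] in the range (23). For the quadrupole couplings in (24), and for forms of higher rank with an anomalous moment, we have not found the result in the literature. There is no conflict with [13], since (24) differs from the quadrupole Lagrangian studied there.

In the vector case the choice (21) is essentially forced. Suppose that $\hat H$ is normally hyperbolic on the sector $\hat N=1$, which is the one entering (27). Let $G_s^{(j)}$ be the restriction of $\hat G_s$ to $j$-forms, and write $G_s^{(0)}=c_s(x)$. On scalars $\Lambda$, the condition on the symbol is $\langle\zeta,G_1^{(1)}\zeta\rangle=-c_1\zeta^2$. By hermiticity, $G_1^{(1)}=c_1h_1$ with $h_1$ of the form (21). On one-forms $\Phi$, the condition is

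$$
(G_0^{(1)})^{-1}\hat\zeta^\dagger G_0^{(2)}\hat\zeta+c_0^{-1}\hat\zeta\hat\zeta^\dagger G_0^{(1)}=-\zeta^2 . \tag{28}
$$

Applying it to $\Phi=\zeta_\alpha\psi^\alpha$ removes the first term and gives $G_0^{(1)}=c_0h_0$ in the same way. Equation (28) then determines $\hat\zeta^\dagger G_0^{(2)}\hat\zeta$, and by (26) it is solved by $G_0^{(2)}=c_0\Gamma(h_0)$. The difference $C^{\alpha\beta,\gamma\delta}$ of two solutions obeys $C^{\alpha\beta,\gamma\delta}\zeta_\alpha\zeta_\gamma=0$ for all $\zeta$. Being antisymmetric in each pair of indices, it is totally antisymmetric. So within the family (14), normal hyperbolicity fixes the Lagrangian (24), including its term quadratic in $X_0$, up to two scalar factors and a four-form.

Finally, we supply the physical states with an inner product. For two forms $B,B'$ define

$$
j^\alpha=-\langle\hat\psi^\alpha B,\hat G_0\hat qB'\rangle-\langle\hat G_0\hat qB,\hat\psi^\alpha B'\rangle .
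$$

The Leibniz rule gives $\langle B,\hat KB'\rangle-\langle\hat KB,B'\rangle=-i\partial_\alpha j^\alpha$. Therefore

$$
(B,B')=\int j^0\,d^{d-1}x \tag{29}
$$

does not depend on $x^0$ for solutions with no flux at spatial infinity. A free positive-frequency plane wave is purely spatial in its rest frame, and there $j^0=2m\langle B,B\rangle>0$. The free equation thus has $\binom{d-1}{k}$ polarizations of positive norm, which is three for the vector in four dimensions.

The interaction does not change this number. Suppose that $A$ and $X_s$ vanish before some time, and let $\hat K_{\rm free}$ be the free operator. The retarded Green operator of $\hat K$ extends to a two-sided inverse on smooth forms that vanish before some time [20]. Consequently

$$
B=B_{\rm free}-\hat K_+^{-1}(\hat K-\hat K_{\rm free})B_{\rm free}
$$

is a bijection from free to interacting solutions. It preserves (29) whenever that product is conserved, so solutions with positive frequency in the past keep a positive norm.

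The bound (23) entered only through the square root and the inverse of $h_1$. If the $h_s$ are merely invertible, one can use the pair $\hat Q_0$, $\hat G^{-1}\hat Q_0^\dagger\hat G$ appearing in (25). These operators are mutually adjoint for the form $\langle\,\cdot\,,\hat G\,\cdot\,\rangle$, and the arguments above are unchanged. Moreover, (14) and (17)–(19) use only that $\hat q^2$ is an operator of order zero. They therefore hold also in a curved space-time and for a non-abelian gauge field. The construction does require $m\ne0$, and it relies on the two supersymmetries forming a single nilpotent charge. We make no claim about spins higher than one.
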